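\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\ngl}{\mathrm{neg}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
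\DeclareMathOperator{\ev}{ev}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{On Serre's theorem for multi-graded Proj schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayeux and Riche proved that quasi-coherent sheaves on the Proj scheme of a multi-graded ring form a Serre quotient of the category of graded modules, provided the scheme is quasi-compact and covered by maximally relevant charts. We remove the second hypothesis, and replace the first one by two explicit conditions on the ring. These conditions are always sufficient. They are also necessary if the scheme is locally noetherian or is covered by at most $\aleph_1$ affine open subschemes, and we show that the bound $\aleph_1$ is optimal. Finally, we construct an $\N$-graded ring, generated in degree $1$, for which the validity of Serre's theorem is independent of ZFC.
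\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Serre's theorem}

Let $M$ be a finitely generated abelian group, let $A$ be a commutative $M$-graded ring, and let $X=\Proj^M(A)$ be the scheme attached to $A$ by Brenner and Schr\"oer~\cite{BS}. It is glued from the affine schemes $D_\dag(f)=\Spec(A_{(f)})$, where $f$ runs over the relevant elements of $A$ (see~\S\ref{ss:notation}). For $\N$-graded rings this is the usual Proj scheme. A graded module $Q$ defines a quasi-coherent sheaf $\widetilde Q$ on $X$, and is called \emph{negligible} if $\widetilde Q=0$. We obtain an exact functor
\[
\mathsf L:\Mod^M(A)/\Mod^M(A)_{\ngl}\longrightarrow\QCoh(X),
\]
and we say that \emph{Serre's theorem holds for $A$} if $\mathsf L$ is an equivalence.

Mayeux and Riche~\cite[Corollary~5.21]{MR} prove this under two hypotheses: $X$ is quasi-compact, and $X$ is covered by the $D_\dag(f)$ with $f$ \emph{maximally} relevant. The second one already fails for the weighted projective line $\mathbb P(1,2)$. In this paper we ask for which graded rings Serre's theorem holds.

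\subsection{Main results}

The first answer is that the second hypothesis is superfluous.

\begin{thm}\label{thm:qc}
If $X$ is quasi-compact, then Serre's theorem holds for $A$, and the functor $\Gamma_\bullet(\cF)=\bigoplus_{\alpha\in M}\Gamma(X,\cF\otimes\cO_X(\alpha))$ induces a quasi-inverse to $\mathsf L$.
\end{thm}

Most of the paper concerns quasi-compactness, which is not necessary but cannot simply be dropped. For a relevant element $f$ of degree $d$, consider the following conditions.
\begin{enumerate}
\item[(S1)] There exist $N\in\N$ and relevant elements $g_1,\dots,g_r$ such that the module
\[
f^N\cdot\bigl(A/(g_1^k,\dots,g_r^k)\bigr)
\]
is negligible for every $k\geq1$.
\item[(S2)] There exists $m\geq2$ such that the morphism $f^{m-2}:\cO_X(-md)\to\cO_X(-2d)$ factors through the product $\cO_X(-d)\otimes\cO_X(-d)\to\cO_X(-2d)$.
\end{enumerate}
We say that $A$ satisfies one of these conditions if all its relevant elements do. Condition (S1) is automatic if $X$ is quasi-compact. Condition (S2) follows from \emph{either} of the two hypotheses of~\cite{MR}, see Lemma~\ref{lem:bounded}.

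\begin{thm}\label{thm:main}
Let $A$ be any commutative $M$-graded ring.
\begin{enumerate}
\item If $A$ satisfies \textup{(S1)} and \textup{(S2)}, then Serre's theorem holds for $A$.
\item The converse is true if $X$ is covered by at most $\aleph_1$ affine open subschemes (for instance if $A$ is generated over $A_0$ by at most $\aleph_1$ elements), and also if $X$ is locally noetherian.
\end{enumerate}
\end{thm}

For example, if $A$ is reduced and $X$ is locally noetherian, then Serre's theorem holds if and only if all irreducible components of $X$ are quasi-compact (Corollary~\ref{cor:reduced}).

It is natural to expect that the restriction on cardinality can be removed from Theorem~\ref{thm:main}(2). This is false, even for the classical Proj of a ring generated in degree~$1$.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item For every infinite cardinal $\lambda$ there is an $\N$-graded ring $B^\lambda$, generated over its degree-$0$ part by $\lambda$ elements of degree $1$, which does not satisfy \textup{(S1)}, and for which Serre's theorem holds if and only if $\lambda\geq\aleph_2$.
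\item There is an explicit $\N$-graded ring $B$ of cardinality $2^{\aleph_0}$, generated by $B_1$ over $B_0$, for which Serre's theorem fails under the Continuum Hypothesis and holds under the Open Coloring Axiom. In particular, if ZFC is consistent, it does not decide whether Serre's theorem holds for $B$.
\end{enumerate}
\end{thm}

Part (1) is a theorem of ZFC, so the bound $\aleph_1$ is optimal. Outside the range of Theorem~\ref{thm:main}(2), the only necessary and sufficient conditions we give are the formal ones of Proposition~\ref{prop:lifting}. By part (2), any criterion valid for all rings must be undecidable for $B$.

\subsection{Relations with earlier work}

The isomorphism $\widetilde{\Gamma_\bullet(\cF)}\cong\cF$ is classical for quasi-compact Proj schemes of $\N$-graded rings~\cite[Tag 0AG5]{Stacks}. It is due to Cox~\cite{Cox} and Musta\c t\u a~\cite{Mus} for toric varieties, and Mallick--Roy~\cite[\S3]{MaRo} discuss it for Brenner--Schr\"oer schemes in a noetherian setting. In general $\Gamma_\bullet$ is not right adjoint to $Q\mapsto\widetilde Q$. In the setting of Cox rings the right adjoint was studied by Perling~\cite{Per}, and Barakat--Lange-Hegermann~\cite[Corollary~4.5]{BLH} used it to describe coherent sheaves on toric varieties as a Serre quotient. The short proof of Theorem~\ref{thm:qc} follows the same strategy. All these works concern quasi-compact schemes, and we know of no earlier form of Theorems~\ref{thm:main} and~\ref{thm:sharp}.

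The combinatorial tool behind these two theorems, families of functions which agree up to finite sets, is standard in set theory. In particular Serre's theorem for $B$ turns out to be equivalent to the vanishing, for all abelian groups $H$, of the derived limit $\lim^1\mathbf A[H]$ which originates in the work of Marde\v si\'c--Prasolov~\cite{MP} on strong homology. See~\cite{BL} for this group and its role in condensed mathematics.

\begin{rmk}
Negligible modules need not be stable under shifts of the grading. If $A=\Bbbk[x,y]$ with $\deg x=1$ and $\deg y=2$, then $(A/(x))(1)$ is negligible and $A/(x)$ is not. This is why Theorem~\ref{thm:qc} does not conflict with the familiar fact that, for such rings, the quotient by \emph{torsion} modules is not $\QCoh(X)$.
\end{rmk}

\subsection{Contents}

In Section~\ref{s:lifting} we translate Serre's theorem into a lifting property, prove Theorem~\ref{thm:qc}, and treat coherent sheaves and derived categories. Theorem~\ref{thm:main} is proved in Section~\ref{s:criterion}. Section~\ref{s:examples} contains examples and the proof of Theorem~\ref{thm:sharp}.

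\subsection{Notation and conventions}\label{ss:notation}

We use the following facts from~\cite[Propositions~2.5 and~2.11, \S\S3.1--3.2, \S5.1]{MR}. For $f\in A$ homogeneous, let $M_f\subset M$ be the group of degrees of homogeneous units of $A_f$. Then $f$ is \emph{relevant} if $M_f$ has finite index, and \emph{maximally relevant} if $M_f=M$. We call the open subschemes $D_\dag(f)$, with $f$ relevant, the \emph{charts} of $X$. We have $D_\dag(f)\cap D_\dag(g)=D_\dag(fg)$, so $X$ is quasi-separated. If $k\geq1$ and $b\in A_g$ is a unit of degree $k\deg(f)$, this intersection is the principal open subset of $D_\dag(g)$ defined by $f^k/b$. The principal open subset defined by $a/g^k\in A_{(g)}$ is $D_\dag(ag)$, so the charts form a basis of the topology.

The sections of $\widetilde Q$ on $D_\dag(f)$ form the degree-$0$ part $Q_{(f)}$ of $Q_f$. We set $\cO_X(\alpha)=\widetilde{A(\alpha)}$, where $A(\alpha)_\beta=A_{\alpha+\beta}$. This sheaf need not be invertible, nor of finite type.

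Unless stated otherwise, \emph{sheaves and ideal sheaves are quasi-coherent}. Pushforward from a quasi-compact open subscheme of $X$ preserves quasi-coherence~\cite[Tag 01LC]{Stacks}. ``Almost all'' means ``all but finitely many,'' and $\Bbbk$ denotes a field.

\section{Graded modules and a lifting property}\label{s:lifting}

\subsection{The right adjoint}\label{ss:adjoint}

For a sheaf $\cF$ on $X$, set
\[
\hG(\cF)=\bigoplus_{\alpha\in M}\Hom(\cO_X(-\alpha),\cF),
\]
where $a\in A_\beta$ acts by composition with $a:\cO_X(-\alpha-\beta)\to\cO_X(-\alpha)$.

Given a relevant element $f$ of degree $d$, we use the following notation throughout the paper:
\[
V=D_\dag(f),\qquad \cE_n=\cO_X(-nd),\qquad u_{m,n}=f^{m-n}:\cE_m\to\cE_n\quad(m\geq n\geq0).
\]
We write $u_n=u_{n,0}$, and denote by $\fa_n\subset\cO_X$ the image of $u_n$. These ideals decrease with $n$. On $V$ the sheaf $\cE_n$ is free with basis $f^{-n}$, and each $u_{m,n}$ is an isomorphism. For any open $W\subset X$, evaluation at $f^{-n}$ defines a map
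\[
\ev_W:\varinjlim_n\Hom(\cE_n|_W,\cF|_W)\longrightarrow\cF(V\cap W).
\]

\begin{lem}\label{lem:adjoint}
The functor $\hG$ is right adjoint to $Q\mapsto\widetilde Q$. On sections over $V$, the counit is the map $\ev_X$.
\end{lem}

\begin{proof}
An element $q\in Q_\alpha$ defines a morphism $\tilde q:\cO_X(-\alpha)\to\widetilde Q$. The natural map
\[
\Hom(\widetilde Q,\cF)\to\Hom(Q,\hG(\cF)),\qquad\varphi\mapsto(q\mapsto\varphi\circ\tilde q)
\]
is bijective for $Q=A(-\alpha)$. Both sides turn direct sums into products and cokernels into kernels, so it is bijective for all $Q$. Finally $\hG(\cF)_{(f)}=\varinjlim_n\hG(\cF)_{nd}$, and the counit sends $\varphi/f^n$ to $\varphi(f^{-n})$.
\end{proof}

\begin{lem}\label{lem:local}
Let $W\subset X$ be open.
\begin{enumerate}
\item If $W$ is quasi-compact, then $\ev_W$ is bijective for all $\cF$.
\item Assume that $\ev_W$ is bijective for all $\cF$, and let $p:\cP\to\cE_n$ be a morphism of sheaves which is an isomorphism over $V$. Then $u_{m,n}|_W$ factors through $p|_W$ for $m\gg0$.
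\end{enumerate}
\end{lem}

\begin{proof}
(1) First let $W=D_\dag(g)$. Choose $k\geq1$ and a unit $b\in A_g$ of degree $kd$. Then $\cE_{kn}|_W$ is free with basis $b^{-n}$, and in these bases $u_{k(n+1),kn}$ is multiplication by $h=f^k/b$. Thus $\ev_W$ is the isomorphism $\cF(W)_h\to\cF(D(h))$. In general $W$ is a finite union of charts, whose intersections are charts. We conclude by the sheaf axiom, since filtered colimits commute with finite limits.

(2) By surjectivity of $\ev_W$ for $\cP$, there is $\psi:\cE_m|_W\to\cP|_W$ with $m\geq n$ and $\psi(f^{-m})=p^{-1}(f^{-n})$. By injectivity of $\ev_W$ for $\cE_n$, the morphisms $p\psi$ and $u_{m,n}$ become equal after increasing~$m$.
\end{proof}

\begin{prop}\label{prop:lifting}
The following conditions are equivalent.
\begin{enumerate}
\item Serre's theorem holds for $A$.
\item For every relevant $f$ and every sheaf $\cF$, the map $\ev_X$ is bijective.
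\item For every relevant $f$, every $n$, and every morphism $p:\cP\to\cE_n$ which is an isomorphism over $V$, the morphism $u_{m,n}$ factors through $p$ for $m\gg0$.
\end{enumerate}
It suffices to check \textup{(2)} for a family of elements $f$ whose charts cover $X$. If these conditions hold, $\hG$ induces a quasi-inverse to $\mathsf L$.
\end{prop}

\begin{proof}
An exact functor between abelian categories which has a right adjoint identifies its target with the quotient by its kernel if and only if the counit is an isomorphism~\cite[Chap.~III, \S2]{Gab}. By Lemma~\ref{lem:adjoint}, this gives the equivalence of (1) and (2), and the last two assertions. Lemma~\ref{lem:local}(2) shows that (2) implies (3).

Assume (3). If $\varphi:\cE_n\to\cF$ vanishes on $V$, we apply (3) to the inclusion of $\ker\varphi$ and find $\varphi u_{m,n}=0$. So $\ev_X$ is injective. Given $s\in\cF(V)$, let $j:V\to X$ be the inclusion and let $\cP$ be the kernel of
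\[
\cO_X\oplus\cF\to j_*(\cF|_V),\qquad(a,y)\mapsto as-y.
\]
The projection $\cP\to\cO_X$ is an isomorphism over $V$, so some $u_m$ lifts to $\cP$. The second component of this lift is a preimage of $s$ under $\ev_X$.
\end{proof}

\subsection{The quasi-compact case}

\begin{lem}\label{lem:bounded}
Assume that for some $k\geq1$ the scheme $X$ is covered by charts $D_\dag(g)$ with $kM\subset M_g$. Then $A$ satisfies \textup{(S2)}, and there is a natural morphism $\Gamma_\bullet(\cF)\to\hG(\cF)$ with negligible kernel and cokernel.
\end{lem}

\begin{proof}
For $\alpha\in kM$ and $\beta\in M$, the product $\cO_X(\alpha)\otimes\cO_X(\beta)\to\cO_X(\alpha+\beta)$ is an isomorphism, because each of the rings $A_g$ has a unit of degree $\alpha$. Hence $u_{2k,2}$ factors as
\[
\cE_{2k}\cong\cE_k\otimes\cE_k\xrightarrow{u_{k,1}\otimes u_{k,1}}\cE_1\otimes\cE_1\to\cE_2,
\]
which proves (S2). The pairings $\cO_X(\alpha)\otimes\cO_X(-\alpha)\to\cO_X$ define an $A$-linear map $\Gamma_\bullet(\cF)\to\hG(\cF)$, which is bijective in the degrees belonging to $kM$. A module $Q$ which vanishes in these degrees is negligible, since every element of $Q_{(g)}$ can be written with a power of $g^k$ as denominator.
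\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
Apply Lemma~\ref{lem:local}(1) with $W=X$, and Proposition~\ref{prop:lifting}. Since finitely many charts cover $X$, Lemma~\ref{lem:bounded} allows us to replace $\hG$ by $\Gamma_\bullet$.
\end{proof}

\subsection{Coherent sheaves and derived categories}

The proofs of~\cite[Propositions~5.24, 5.26 and~5.27]{MR} rely on a covering by maximally relevant charts. We can now dispense with it, and allow unbounded complexes in the quasi-coherent case. Below, the subscript $\ngl$ on a derived category refers to complexes with negligible cohomology, and $\fg$ to finitely generated modules.

\begin{cor}
\leavevmode
\begin{enumerate}
\item If Serre's theorem holds for $A$, then for $?\in\{\varnothing,+,-,\mathrm b\}$ the functor $Q\mapsto\widetilde Q$ induces an equivalence $D^?\Mod^M(A)/D^?_{\ngl}\Mod^M(A)\cong D^?\QCoh(X)$.
\item If $A$ is noetherian, it induces an equivalence $\Mod^M_{\fg}(A)/\Mod^M_{\fg}(A)_{\ngl}\cong\Coh(X)$, and equivalences $D^?\Mod^M_{\fg}(A)/D^?_{\ngl}\Mod^M_{\fg}(A)\cong D^?\Coh(X)$ for $?\in\{+,-,\mathrm b\}$.
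\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply $\hG$ to complexes term by term. As the counit is an isomorphism, acyclic complexes are sent to complexes with negligible cohomology, and the cone of the unit has negligible cohomology. So $\hG$ induces a quasi-inverse.

(2) The scheme $X$ is noetherian, and finitely generated modules give coherent sheaves~\cite[\S5.2]{MR}. Subquotients of finitely generated modules are finitely generated, so the first functor is fully faithful by Theorem~\ref{thm:qc}. By the same theorem a coherent sheaf has the form $\widetilde Q$. It is the directed union of the sheaves attached to the finitely generated graded submodules of $Q$, hence equals one of them. Finally, for a Serre subcategory $\mathsf C$ of an abelian category $\mathsf A$ we have $D^?(\mathsf A)/D^?_{\mathsf C}(\mathsf A)\cong D^?(\mathsf A/\mathsf C)$ by~\cite[Theorem~3.2]{Miy}.
\end{proof}

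\section{Proj schemes which are not quasi-compact}\label{s:criterion}

\subsection{The geometric meaning of (S1)}

\begin{lem}\label{lem:S1}
Let $f,g_1,\dots,g_r$ be relevant, let $W=\bigcup_iD_\dag(g_i)$ and $I_k=(g_1^k,\dots,g_r^k)$, and let $N\in\N$. The following conditions are equivalent:
\begin{enumerate}
\item $f^N\cdot(A/I_k)$ is negligible for all $k\geq1$;
\item $\fa_N$ annihilates every sheaf which vanishes on $W$;
\item $\fa_N$ is contained in every ideal sheaf $\fb$ such that $\fb|_W=\cO_W$.
\end{enumerate}
Thus $f$ satisfies \textup{(S1)} if and only if \textup{(2)} and \textup{(3)} hold for some $N$ and some quasi-compact open $W$.
\end{lem}

\begin{proof}
Condition (1) says that $\fa_N\subset\widetilde{I_k}$ for all $k$. Hence (2)$\Rightarrow$(3)$\Rightarrow$(1). Assume (1), let $\cF$ vanish on $W$, and let $y$ be a section of $\cF$ on a chart $D_\dag(g)$. Choose $l\geq1$ and units $b_i\in A_g$ of degree $l\deg(g_i)$, and set $h_i=g_i^l/b_i$. Since $y$ vanishes on each $D(h_i)$, there is $k\geq1$ with $h_i^ky=0$ for all $i$. The elements $h_i^k$ generate the ideal $(I_{lk})_{(g)}$, so $\fa_Ny=0$.
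\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We check condition (3) of Proposition~\ref{prop:lifting}. Fix $f$. Choose $N\geq1$ and a quasi-compact open $W$ such that $\fa=\fa_N$ annihilates all sheaves vanishing on $W$.

\emph{Step 1: for $n\geq N$ and $m\gg0$, the morphism $u_{m,n}$ factors through the multiplication $\mu_n:\fa\otimes\cE_n\to\cE_n$.} By (S2) for $f^n$, some $u_{m,2n}$ factors through the product $\cE_n\otimes\cE_n\to\cE_{2n}$. The composition of this product with $u_{2n,n}$ is $u_n\otimes\mathrm{id}$, and the image of $u_n$ is contained in $\fa$.

\emph{Step 2: if $n\geq N$ and $p:\cP\to\cE_n$ is an isomorphism over $W$, then some $u_{m,n}$ factors through $p$.} The cokernel of $p$ is annihilated by $\fa$. By Step~1, there is $l\geq n$ such that the image of $u_{l,n}$ is contained in that of $p$. Then the projection $p':\cP'=\cP\times_{\cE_n}\cE_l\to\cE_l$ is surjective. Its kernel vanishes on $W$, hence is annihilated by $\fa$. The multiplication $\fa\otimes\cP'\to\cP'$ therefore descends to a morphism $\fa\otimes\cE_l\to\cP'$, whose composition with $p'$ is $\mu_l$. By Step~1 again some $u_{m,l}$ factors through $p'$, and then $u_{m,n}$ factors through $p$.

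\emph{Step 3.} Let now $p:\cP\to\cE_n$ be an isomorphism over $V$. By Lemma~\ref{lem:local} there are $l\geq\max(n,N)$ and $\psi:\cE_l|_W\to\cP|_W$ with $p\psi=u_{l,n}$ on $W$. Let $i:W\to X$ be the inclusion, and let $\cP'$ be the kernel of
\[
\cP\times_{\cE_n}\cE_l\to i_*(\cP|_W),\qquad(y,e)\mapsto y-\psi(e).
\]
Over $W$ this is the graph of $\psi$, so $\cP'\to\cE_l$ is an isomorphism over $W$. By Step~2 some $u_{m,l}$ lifts to $\cP'$, and hence $u_{m,n}$ lifts to $\cP$.
\end{proof}

\subsection{Necessity for coverings of size at most $\aleph_1$}

The product $\cE_1\otimes\cE_1\to\cE_2$ is an isomorphism over $V$. By Proposition~\ref{prop:lifting}, \emph{Serre's theorem therefore implies \textup{(S2)} for every ring}. It remains to prove (S1) in the two cases of Theorem~\ref{thm:main}(2). In the first case we test the lifting property on extensions of $\cO_X$, using the following lemma.

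\begin{lem}\label{lem:extension}
Assume that Serre's theorem holds for $A$, and fix a relevant $f$. Let $(\cT_\tau)$ be a family of sheaves vanishing on $V$, let $(C_i)$ be an open covering of $X$, and let $s_{i,\tau}\in\cT_\tau(C_i)$. Assume that for all $i,j$ we have $s_{i,\tau}=s_{j,\tau}$ on $C_i\cap C_j$ for almost all $\tau$. Then there exist $N$ and morphisms $\psi_\tau:\cE_N\to\cT_\tau$ such that, for every $i$, the morphism
\[
(\psi_\tau-s_{i,\tau}u_N)_\tau:\cE_N|_{C_i}\to\prod_\tau\cT_\tau|_{C_i}
\]
takes values in the subsheaf $\bigoplus_\tau\cT_\tau|_{C_i}$. (The product is taken among all $\cO_X$-modules.)
\end{lem}

\begin{proof}
Set $\cT=\bigoplus_\tau\cT_\tau$ and $s_i=(s_{i,\tau})_\tau$. The submodules $\cO_{C_i}\cdot(1,s_i)\oplus\cT|_{C_i}$ of $(\cO_X\oplus\prod_\tau\cT_\tau)|_{C_i}$ agree on overlaps, so they glue to a quasi-coherent sheaf $\cP$. The first projection $\cP\to\cO_X$ is surjective with kernel $\cT$, hence is an isomorphism over $V$. By Proposition~\ref{prop:lifting} some $u_N$ lifts to $\cP$, and we take for $\psi_\tau$ the other components of the lift.
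\end{proof}

Let $\Xi$ be the set of pairs $(a,n)$, where $a$ is a finite subset of $\omega_1$ and $n\in\N$. For $\alpha<\omega_1$ set
\[
I_\alpha=\{(a,n)\in\Xi:\alpha\notin a\}.
\]
For each limit ordinal $0<\delta<\omega_1$ choose finite sets $a^\delta_0\subset a^\delta_1\subset\cdots$ with union $\delta$, and set $L_\delta=\{(a^\delta_n,n):n\in\N\}$. Then $L_\delta\subset I_\delta$, and $L_\delta\cap I_\alpha$ is finite for $\alpha<\delta$. The next lemma is a variant of the usual recursive construction of coherent sequences on $\omega_1$.

\begin{lem}\label{lem:omega1}
There are maps $\varphi_\alpha:I_\alpha\to\omega_1$, for $\alpha<\omega_1$, such that $\varphi_\alpha$ and $\varphi_\beta$ agree at almost all points of $I_\alpha\cap I_\beta$ for all $\alpha,\beta$, and such that $\varphi_\delta$ is constant with value $\delta$ on $L_\delta$ for every limit ordinal $\delta>0$.
\end{lem}

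\begin{proof}
Suppose the $\varphi_\beta$ with $\beta<\alpha$ have been constructed, and list these ordinals as a finite or infinite sequence $\beta_0,\beta_1,\dots$. Let $\xi\in I_\alpha$. If $\alpha$ is a nonzero limit and $\xi\in L_\alpha$, set $\varphi_\alpha(\xi)=\alpha$. Otherwise set $\varphi_\alpha(\xi)=\varphi_{\beta_j}(\xi)$ for the least $j$ with $\xi\in I_{\beta_j}$, or $\varphi_\alpha(\xi)=0$ if there is no such $j$. A point where $\varphi_\alpha$ and $\varphi_{\beta_i}$ disagree either lies in $L_\alpha\cap I_{\beta_i}$, or is a point where $\varphi_{\beta_j}$ and $\varphi_{\beta_i}$ disagree for some $j<i$. There are finitely many such points.
\end{proof}

\begin{prop}\label{prop:aleph1}
If Serre's theorem holds for $A$ and $X$ is covered by at most $\aleph_1$ affine open subschemes, then $A$ satisfies \textup{(S1)}.
\end{prop}

\begin{proof}
Let $(C_\alpha)_{\alpha<\omega_1}$ be an affine open covering, possibly with repetitions. Assume that $f$ does not satisfy (S1). By Lemma~\ref{lem:S1}, for each $\xi=(a,n)\in\Xi$ there is a quotient $q_\xi:\cO_X\to\cT_\xi$ such that
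\[
\cT_\xi\text{ vanishes on }V\cup\bigcup_{\alpha\in a}C_\alpha,\qquad\text{and}\qquad q_\xi u_n\neq0.
\]
In particular $\cT_\xi|_{C_\alpha}=0$ if $\xi\notin I_\alpha$. For $(\xi,\eta)\in\Xi\times\omega_1$ set $\cT_{\xi,\eta}=\cT_\xi$. Define $s_{\alpha,\xi,\eta}\in\cT_\xi(C_\alpha)$ to be $q_\xi(1)$ if $\xi\in I_\alpha$ and $\varphi_\alpha(\xi)=\eta$, and $0$ otherwise. By Lemma~\ref{lem:omega1} these data satisfy the hypothesis of Lemma~\ref{lem:extension}. We obtain $N$ and morphisms $\psi_{\xi,\eta}:\cE_N\to\cT_\xi$.

Fix a limit ordinal $\delta>0$. For any $\alpha$, we have $s_{\alpha,\xi,\delta}=q_\xi(1)$ on $C_\alpha$ for almost all $\xi\in L_\delta$. Indeed both sides vanish if $\xi\notin I_\alpha$, and $\varphi_\alpha(\xi)=\varphi_\delta(\xi)=\delta$ for almost all $\xi\in L_\delta\cap I_\alpha$. It follows that $(\psi_{\xi,\delta}-q_\xi u_N)_{\xi\in L_\delta}$ is a morphism from $\cE_N$ to the direct sum $\bigoplus_{\xi\in L_\delta}\cT_\xi$. This morphism vanishes on $V$. Since $\ev_X$ is injective, its composition with $u_{n,N}$ is zero for some $n\geq N$. Taking $\xi_\delta=(a^\delta_n,n)$, we find
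\begin{equation}\label{eq:nonzero}
\psi_{\xi_\delta,\delta}\circ u_{n,N}=q_{\xi_\delta}u_n\neq0.
\end{equation}

The first component of $\xi_\delta$ is a finite subset of $\delta$, hence is contained in an ordinal $\rho(\delta)<\delta$. By Fodor's pressing-down lemma, $\rho$ is constant on an uncountable set of limit ordinals. A countable ordinal has countably many finite subsets, so there is a single $\xi=(a,n)$ with $\xi_\delta=\xi$ for uncountably many $\delta$.

Choose $\alpha$ and $e\in\cE_n(C_\alpha)$ with $q_\xi u_n(e)\neq0$, and set $e'=u_{n,N}(e)$. By~\eqref{eq:nonzero} we have $\psi_{\xi,\delta}(e')\neq0$ for uncountably many $\delta$. On the other hand $C_\alpha$ is quasi-compact, so Lemma~\ref{lem:extension} gives $\psi_{\xi,\eta}(e')=s_{\alpha,\xi,\eta}u_N(e')$ for almost all $\eta$. As $s_{\alpha,\xi,\eta}$ is nonzero for at most one $\eta$, this is a contradiction.
\end{proof}

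\begin{rmk}
Assume that $A$ is generated over $A_0$ by at most $\aleph_1$ elements, which we may take homogeneous. A relevant element has a power which is a product of homogeneous elements whose degrees generate a subgroup of finite index~\cite[Proposition~2.5]{MR}. Expanding each factor, we write this power as an $A_0$-linear combination of relevant monomials in the generators. By~\cite[Corollary~3.11]{MR} the charts of the relevant monomials cover $X$, so Proposition~\ref{prop:aleph1} applies.
\end{rmk}

\subsection{Necessity in the locally noetherian case}

We say that a sequence of points $(z_n)$ \emph{escapes} if each quasi-compact open subset contains $z_n$ for only finitely many $n$. The closures of the $z_n$ then form a locally finite family.

\begin{lem}\label{lem:escape}
In a locally noetherian scheme, every closed subset $Y$ which is not quasi-compact contains an escaping sequence.
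\end{lem}

\begin{proof}
If some closed subset of $Y$ has infinitely many irreducible components, take a sequence of distinct generic points of these components. Otherwise, each non-quasi-compact closed subset of $Y$ has a non-quasi-compact irreducible component. Removing from it an affine neighborhood of its generic point leaves a smaller non-quasi-compact closed subset. We thus obtain a strictly decreasing sequence of irreducible closed subsets. Their generic points escape, because a noetherian open subset containing infinitely many of them would contain an infinite strictly decreasing chain of closed subsets.
\end{proof}

The next statement completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:noeth}
Assume that Serre's theorem holds for $A$ and that $X$ is locally noetherian. Then for every relevant $f$, some $\fa_N$ has quasi-compact support. In particular $A$ satisfies \textup{(S1)}.
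\end{prop}

\begin{proof}
The supports $Y_n$ of the coherent ideals $\fa_n$ are closed and decrease with $n$. Assume that none is quasi-compact. We claim that there is an escaping sequence with $z_n\in Y_n\smallsetminus V$. Let $Y=\bigcap_nY_n$. If $Y$ is not quasi-compact, apply Lemma~\ref{lem:escape} to $Y\smallsetminus V$. Otherwise choose a quasi-compact open $W\supset Y\cup V$ and any points $z_n\in Y_n\smallsetminus W$. The closed sets $Y_n\smallsetminus W$ decrease and have empty intersection, so a quasi-compact set meets only finitely many of them. This proves the claim.

By Krull's intersection theorem in $\cO_{X,z_n}$, the ideal of the reduced closure of $z_n$ has a power $\fb_n$ which does not contain $\fa_n$. This closure is disjoint from $V$. The intersection $\fb=\bigcap_n\fb_n$ is locally finite, hence quasi-coherent, and $\fb|_V=\cO_V$. Proposition~\ref{prop:lifting}(3), applied to $\fb\to\cO_X$, gives $\fa_m\subset\fb\subset\fb_m$ for some $m$, a contradiction.

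Finally, if the support of $\fa_N$ lies in a quasi-compact open $W$, then condition (2) of Lemma~\ref{lem:S1} holds.
\end{proof}

\begin{cor}\label{cor:reduced}
Assume that $A$ is reduced and that $X$ is locally noetherian. Then Serre's theorem holds for $A$ if and only if every irreducible component of $X$ is quasi-compact.
\end{cor}

\begin{proof}
The closure $\overline V$ of a chart $V=D_\dag(f)$ is the union of the finitely many components which meet $V$. It is contained in the support of every $\fa_N$, so the condition is necessary by Proposition~\ref{prop:noeth}.

Conversely, if the condition holds then $\overline V$ lies in a quasi-compact open $W$. If $D_\dag(g)$ is disjoint from $V$, then $fg$ is nilpotent, hence zero. So each $u_{m+1,m}$ vanishes on $X\smallsetminus\overline V$. Given $p:\cP\to\cE_n$ as in Proposition~\ref{prop:lifting}(3), Lemma~\ref{lem:local} provides a lift $\psi$ of some $u_{m,n}$ over $W$. Then $\psi u_{m+1,m}$ glues with the zero morphism on $X\smallsetminus\overline V$ to a lift of $u_{m+1,n}$.
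\end{proof}

\section{Examples}\label{s:examples}

\subsection{First examples}\label{ss:first}

We begin by showing that neither of our two conditions implies the other.

\begin{ex}
Let $A=\Bbbk[x_0,x_1,x_2,\dots]$ with $\deg x_i=1$. Then (S2) holds by Lemma~\ref{lem:bounded}. A quasi-compact open $W$ lies in some $D_\dag(x_0)\cup\dots\cup D_\dag(x_r)$. The ideal sheaf defined by $(x_0^{N+1},x_1,\dots,x_r)$ is the unit ideal on $W$, and does not contain $(x_0/x_{r+1})^N$ on $D_\dag(x_{r+1})$. So $x_0$ does not satisfy (S1), and Serre's theorem fails.
\end{ex}

\begin{ex}
Let $A$ be the quotient of $\Bbbk[x,y_2,y_3,\dots]$ by the elements $x^jy_j$ and $y_iy_j$ ($i\neq j$), with $\deg x=1$ and $\deg y_j=j$. Then $X$ is the disjoint union of the charts $D_\dag(x)$ and $D_\dag(y_j)$, each equal to $\Spec(\Bbbk)$. For any relevant $f$, the ideal $\fa_1$ is nil, hence zero, outside $V$. So (S1) holds. On $D_\dag(y_j)$ the sheaf $\cO_X(-1)$ is spanned by $x^{j-1}/y_j$, whose square is zero, whereas $x^{m-2}\cdot x^{j-m}/y_j\neq0$ for $2\leq m\leq j$. So $x$ does not satisfy (S2), and Serre's theorem fails.
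\end{ex}

All our remaining examples are Rees algebras. Let $R$ be a ring, let $J\subset R$ be an ideal with $J^2=J$, and set
\[
A(R,J)=R\oplus Jt\oplus Jt^2\oplus\cdots\subset R[t].
\]
This ring is generated over $R$ by the degree-$1$ elements $gt$, where $g$ runs over a set of generators of $J$. Its localization at $gt$ is $R_g[t^{\pm1}]$. Hence
\[
X=\Spec(R)\smallsetminus V(J),
\]
and $t^n$ trivializes $\cO_X(n)$. The non-nilpotent relevant elements have the form $f=gt^n$ with $g\in J$ and $n\geq1$. For such $f$ we have $V=D(g)$ and $u_N=g^N$. By Proposition~\ref{prop:lifting}, Serre's theorem holds if and only if
\begin{equation}\label{eq:rees}
\Gamma(X,\cF)_g\longrightarrow\cF(D(g))
\end{equation}
is bijective for all $\cF$ and all $g$ in a set of generators of $J$.

\begin{ex}
Let $R$ be a valuation ring whose maximal ideal $J$ is the union of a strictly increasing sequence of prime ideals. Given $g\in J$, choose one of these primes containing $g$, and $h\in J$ outside it. Then $g\in h^kR$ for all $k$. Thus $J^2=J$, and $A(R,J)$ satisfies (S1). It satisfies (S2) by Lemma~\ref{lem:bounded}. So Serre's theorem holds for this domain, although $X$ is irreducible and not quasi-compact. The noetherian hypothesis in Corollary~\ref{cor:reduced} is therefore needed.
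\end{ex}

\subsection{Rings attached to families of sets}\label{ss:family}

Consider the countable ring $\Lambda=\mathbb F_2[x^q:q\in\mathbb Q_{\geq0}]/(x)$, whose spectrum is a point. Let $\Xi$ now be any set, endowed with a map $\nu:\Xi\to\{2,3,\dots\}$ and a covering $\cI$ by subsets. Set $R=\Lambda^\Xi$. For $I\subset\Xi$ let $e_I\in R$ be its characteristic function, and let $c_k$ be the characteristic function of $\{\nu<k\}$. For $l\geq1$ define $\gamma_l\in R$ by
\[
\gamma_l(\xi)=x^{1/\nu(\xi)^l}.
\]
For all $k,l\geq1$ we have:
\begin{equation}\label{eq:gamma}
c_k\gamma_l\text{ is nilpotent},\qquad(1-c_k)\gamma_l\in\gamma_{l+1}^kR.
\end{equation}
Let $J$ be the ideal generated by the $\gamma_l$ and the $e_I$ with $I\in\cI$. Since $c_2=0$, we have $J^2=J$. We consider $A=A(R,J)$.

The scheme $X$ is covered by the increasing sequence of open sets $D(\gamma_l)$ and by the open and closed sets $C_I=D(e_I)$, $I\in\cI$. The sets $X_n=X\cap D(e_{\nu^{-1}(n)})$ are open and closed, pairwise disjoint, and disjoint from every $D(\gamma_l)$. Each $\xi\in\Xi$ defines an open and closed point $D(e_{\{\xi\}})=\Spec(\Lambda)$ of $X_{\nu(\xi)}$, still denoted $\xi$.

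Let $\cF$ be a sheaf. We call a family $(s_I\in\cF(C_I))_{I\in\cI}$ \emph{coherent} if for all $I,I'$ the sections $s_I$ and $s_{I'}$ agree on $C_I\cap C_{I'}\cap X_n$ for almost all $n$. We call it \emph{trivial} if there are sections $\psi_n\in\cF(X_n)$ such that each $s_I$ agrees with $\psi_n$ on $C_I\cap X_n$ for almost all $n$.

\begin{lem}\label{lem:family}
\leavevmode
\begin{enumerate}
\item If $\nu$ is unbounded on the complement of every finite union of members of $\cI$, then $A$ does not satisfy \textup{(S1)}.
\item Serre's theorem holds for $A$ under the following two conditions:
\begin{enumerate}
\item given points $z_n\in X_n$ for infinitely many $n$, some $C_I$ contains infinitely many of them;
\item for every sheaf $\cF$, every coherent family is trivial.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $N$ and a quasi-compact open $W$, there is a point $\xi\in\Xi$ outside $W$ with $\nu(\xi)>N$. The structure sheaf of this point vanishes on $W$ and is not annihilated by $\gamma_1^N$. So $\gamma_1t$ does not satisfy (S1).

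(2) The map~\eqref{eq:rees} is bijective for the idempotents $g=e_I$. It remains to treat $g=\gamma:=\gamma_l$. Set $\delta=\gamma_{l+1}$. If $y$ is a section of $\cF$ over a quasi-compact open $C$ which vanishes on $C\cap D(\delta)$, then $\delta^ky=0$ for some $k$, so $(1-c_k)\gamma y=0$ by~\eqref{eq:gamma}. For such $y$, therefore,
\begin{equation}\label{eq:support}
\text{the support of $\gamma y$ is contained in a finite union of sets $X_n$.}
\end{equation}

\emph{Injectivity.} Let $y\in\Gamma(X,\cF)$ vanish on $D(\gamma)$. After multiplying by a power of $\gamma$, we may assume that $y$ vanishes on the affine open $D(\delta)$. By~\eqref{eq:support}, the support of $\gamma y$ lies in $\bigcup_nX_n$, and its intersection with any $C_I$ meets only finitely many $X_n$. By (a) the whole support meets only finitely many $X_n$. By~\eqref{eq:gamma}, a power of $\gamma$ annihilates $y$.

\emph{Surjectivity.} Let $s\in\cF(D(\gamma))$. After multiplying by a power of $\gamma$, we may extend $s$ to $D(\delta)$. Let $C$ be one of the affine opens $D(\gamma_j)$ or $C_I$. For some $k$, the restriction of $\delta^ks$ to $C\cap D(\delta)$ extends to $C$. Since $c_k$ vanishes on $D(\delta)$, it follows from~\eqref{eq:gamma} that the restriction of $\gamma s$ extends to some $y_C\in\cF(C)$. Set $s_C=\gamma y_C$. By~\eqref{eq:support}, each difference $s_C-s_{C'}$ on $C\cap C'$ is supported on finitely many $X_n$. In particular the family $(s_{C_I})$ is coherent, and (b) provides sections $\psi_n$.

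Modify each $s_{C_I}$ on finitely many of the open and closed sets $C_I\cap X_n$, so that it agrees with $\psi_n$ for all $n$. The differences $s_C-s_{C'}$ are still supported on $\bigcup_nX_n$, and now they vanish there. So the $s_C$ glue to a global section, which equals $\gamma^2s$ on $D(\delta)$.
\end{proof}

\subsection{Optimality of the bound $\aleph_1$}

Let $\lambda$ be an infinite cardinal. We define $B^\lambda$ as the ring attached in~\S\ref{ss:family} to
\[
\Xi=\{(a,n):n\geq2,\ a\subset\lambda,\ |a|\leq n\},\qquad\nu(a,n)=n,
\]
and to the sets $I_i=\{(a,n):i\notin a\}$ for $i<\lambda$. We write $C_i=C_{I_i}$. Any $n+1$ of the sets $I_i$ cover $\nu^{-1}(n)$. Therefore
\begin{equation}\label{eq:cover}
\text{each point of $X_n$ lies in $C_i$ for all but at most $n$ indices $i$.}
\end{equation}
We will use the following pigeonhole argument, of a kind familiar in the partition calculus.

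\begin{lem}\label{lem:omega2}
Let $\lambda\geq\aleph_2$, and let $c:\lambda\times\lambda\to\N$ be any map. There exist $m\in\N$ and an uncountable $Z\subset\lambda$ such that, for all $i,j\in Z$, the set
\[
Y(i,j,m)=\{\beta<\lambda:c(i,\beta)\leq m\text{ and }c(j,\beta)\leq m\}
\]
is infinite.
\end{lem}

\begin{proof}
The union of those sets $Y(i,j,m)$, with $i,j<\omega_1$ and $m\in\N$, which are finite has cardinality at most $\aleph_1$. Choose $\beta<\lambda$ outside this union, and then $m$ such that $Z=\{i<\omega_1:c(i,\beta)\leq m\}$ is uncountable. For $i,j\in Z$ the set $Y(i,j,m)$ contains $\beta$, so it is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
The ideal $J$ has $\lambda$ generators. For a finite set $a\subset\lambda$, the points $(a,n)$ with $n\gg0$ lie outside $\bigcup_{i\in a}I_i$, so (S1) fails by Lemma~\ref{lem:family}(1). If $\lambda\leq\aleph_1$, Serre's theorem then fails by Proposition~\ref{prop:aleph1}.

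Assume that $\lambda\geq\aleph_2$. We check the conditions of Lemma~\ref{lem:family}(2). Condition (a) follows from~\eqref{eq:cover}, since $\lambda$ is uncountable. For (b), let $(s_i)$ be a coherent family. Choose $c(i,j)$ such that $s_i=s_j$ on $C_i\cap C_j\cap X_n$ for all $n\geq c(i,j)$, and let $m$ and $Z$ be as in Lemma~\ref{lem:omega2}.

Let $n\geq m$ and $i,j\in Z$. By~\eqref{eq:cover} the sets $C_\beta$ with $\beta\in Y(i,j,m)$ cover $X_n$, and $s_i=s_\beta=s_j$ on $C_i\cap C_j\cap C_\beta\cap X_n$. Hence $s_i=s_j$ on $C_i\cap C_j\cap X_n$. The sets $C_i$ with $i\in Z$ also cover $X_n$, so the corresponding $s_i$ glue to a section $\psi_n\in\cF(X_n)$. Set $\psi_n=0$ for $n<m$.

Now let $j<\lambda$ be arbitrary. Since $Z$ is uncountable, $c(\cdot,j)$ takes a constant value $m'$ on an infinite subset $Z'\subset Z$. The sets $C_i$ with $i\in Z'$ cover every $X_n$. So $s_j=\psi_n$ on $C_j\cap X_n$ for all $n\geq\max(m,m')$, and the family is trivial.
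\end{proof}

\subsection{A ring for which Serre's theorem is undecidable}

We define $B$ as the ring attached in~\S\ref{ss:family} to
\[
\Xi=\{2,3,\dots\}\times\N,\qquad\nu(n,j)=n,
\]
and to the sets $I_g=\{(n,j)\in\Xi:j\leq g(n)\}$ for $g\in\N^\N$. It has cardinality $2^{\aleph_0}$. Here $X_n$ is the discrete set $\{n\}\times\N$, and each $I_g$ meets it in a finite set. Consider the following statement.
\begin{enumerate}
\item[(T)] Let $H$ be a set and let $\varphi_g:I_g\to H$, for $g\in\N^\N$, be maps such that any two agree at almost all points of their common domain. Then there is a map $\varphi:\Xi\to H$ which agrees with each $\varphi_g$ at almost all points of $I_g$.
\end{enumerate}
This is the combinatorial form of the vanishing of $\lim^1\mathbf A[H]$ for all abelian groups $H$, see~\cite[\S2.3]{BL}.

\begin{prop}\label{prop:T}
Serre's theorem holds for $B$ if and only if \textup{(T)} holds.
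\end{prop}

\begin{proof}
Assume (T). Condition (a) of Lemma~\ref{lem:family}(2) is clear. Given a coherent family $(s_g)$, apply (T) to the maps sending $\xi\in I_g$ to the germ of $s_g$ in $H=\bigsqcup_\xi\cF_\xi$. Let $\psi_n$ have value $\varphi(\xi)$ at $\xi\in X_n$ if $\varphi(\xi)\in\cF_\xi$, and value $0$ otherwise. These sections show that the family is trivial. So Serre's theorem holds.

Conversely, assume that Serre's theorem holds, and let $(\varphi_g)$ be as in (T). For $(\xi,h)\in\Xi\times H$ let $\cT_{\xi,h}$ be the structure sheaf of the point $\xi$. On $C_{I_g}$ consider its section which is $1$ if $\xi\in I_g$ and $\varphi_g(\xi)=h$, and $0$ otherwise. On each $D(\gamma_l)$, where these sheaves vanish, take the zero sections. Lemma~\ref{lem:extension}, for $f=\gamma_1t$, provides $N$ and elements $\psi_{\xi,h}\in\Lambda$ with the following property: for each $g$ and almost all $(\xi,h)\in I_g\times H$, the element $\psi_{\xi,h}$ equals $\gamma_1(\xi)^N$ if $h=\varphi_g(\xi)$, and $0$ otherwise. Moreover $\gamma_1(\xi)^N\neq0$ when $\nu(\xi)>N$, hence for almost all $\xi\in I_g$. Define $\varphi(\xi)$ to be the unique $h$ with $\psi_{\xi,h}\neq0$ when there is exactly one, and arbitrarily otherwise. This map is as required in (T).
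\end{proof}

Todorcevic's \emph{Open Coloring Axiom} (OCA) is the following statement. If $Y$ is a separable metrizable space and $K$ is an open set of unordered pairs of distinct points of $Y$, then either $Y$ has an uncountable subset all of whose pairs lie in $K$, or $Y$ is a countable union of subsets containing no pair from $K$. Write $g\leq^*g'$ if $g(n)\leq g'(n)$ for almost all $n$. We use two known facts, see~\cite[Chap.~8]{Tod} and~\cite{Vel}: OCA is consistent with ZFC if ZFC is consistent, and OCA implies that any $\aleph_1$ elements of $\N^\N$ have an upper bound for $\leq^*$.

For countable $H$ the next lemma is due to Todorcevic~\cite{Tod}, after Dow--Simon--Vaughan~\cite{DSV}. The consistency of (T) for all $H$ is also known, see~\cite{BL}. For completeness we give a proof, which combines Todorcevic's argument with a device of Moore~\cite{Moo}, the auxiliary factor $2^\N$.

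\begin{lem}\label{lem:OCA}
OCA implies \textup{(T)}.
\end{lem}

\begin{proof}
The $\varphi_g$ take at most $2^{\aleph_0}$ values in total, so we may assume that $H=2^\N$. Extend each $\varphi_g$ by a fixed constant to $\Xi$, and give $Y=\N^\N\times2^\N$ the separable metrizable topology induced by the embedding $(g,a)\mapsto(g,\varphi_g,a)\in\N^\N\times H^\Xi\times2^\N$. For $a\neq b$ in $2^\N$, let $\Delta(a,b)$ be the length of their longest common initial segment. Let $K$ be the set of pairs $\{(g,a),(g',b)\}$ such that $a\neq b$ and $\varphi_g(\xi)\neq\varphi_{g'}(\xi)$ for some $\xi\in I_g\cap I_{g'}$ with $\nu(\xi)\geq\Delta(a,b)$. This set is open.

Suppose that $(g_\alpha,a_\alpha)_{\alpha<\omega_1}$ are distinct points all of whose pairs lie in $K$. Choose $g$ with $g_\alpha\leq^*g$ for all $\alpha$. For each $\alpha$ there is $m_\alpha$ such that every $\xi\in I_{g_\alpha}$ with $\nu(\xi)\geq m_\alpha$ lies in $I_g$ and satisfies $\varphi_{g_\alpha}(\xi)=\varphi_g(\xi)$. Uncountably many $m_\alpha$ have a common value $m$, and two of the corresponding $a_\alpha$ have the same first $m$ digits. That pair is not in $K$, a contradiction.

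By OCA we therefore have $Y=\bigcup_{l\in\N}Y_l$, where no $Y_l$ contains a pair from $K$. For $l\in\N$ and a finite binary word $\sigma$, let $G_{l,\sigma}$ be the set of $g$ such that the closure of $\{a:(g,a)\in Y_l\}$ in $2^\N$ contains all sequences beginning with $\sigma$. By Baire's theorem these countably many sets cover $\N^\N$. Since countable subsets of $\N^\N$ are bounded for $\leq^*$, one of them, say $G=G_{l,\sigma}$, is cofinal.

Given $g,g'\in G$, choose $a$ beginning with $\sigma0$ and $b$ beginning with $\sigma1$ such that $(g,a)$ and $(g',b)$ lie in $Y_l$. This pair is not in $K$, so $\varphi_g$ and $\varphi_{g'}$ agree on $I_g\cap I_{g'}\cap\{\nu\geq|\sigma|\}$. Hence there is $\varphi:\Xi\to H$ which agrees with $\varphi_g$ on $I_g\cap\{\nu\geq|\sigma|\}$ for all $g\in G$. For arbitrary $g$ choose $g'\in G$ with $g\leq^*g'$. Then almost all $\xi\in I_g$ lie in $I_{g'}$ and satisfy $\varphi_g(\xi)=\varphi_{g'}(\xi)=\varphi(\xi)$.
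\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Under OCA, Serre's theorem holds for $B$ by Proposition~\ref{prop:T} and Lemma~\ref{lem:OCA}. On the other hand, $B$ does not satisfy (S1) by Lemma~\ref{lem:family}(1). Under the Continuum Hypothesis its Proj scheme is covered by $\aleph_1$ charts, so Serre's theorem fails by Proposition~\ref{prop:aleph1}.
\end{proof}

\end{document}
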